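\documentclass[10pt]{amsart}
\usepackage{amscd,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\SI}{\mathbb S^{\I}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Th}{\operatorname{Th}}
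\newcommand{\Et}{\operatorname{Et}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hT}{\widehat T}

\begin{document}

\title[Strong monoidal Thom spectrum functors]{Strong monoidal Thom spectrum
functors that preserve all weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We modify the symmetric Thom spectrum functor on $\I$-spaces over $BF$ so that
it takes every $\I$-equivalence to a stable equivalence, while it remains strong
symmetric monoidal and preserves colimits. We also construct a functor with
these properties over the Picard space of any commutative ring spectrum.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to construct Thom spectrum functors that are strictly multiplicative
and homotopy invariant at the same time, with no condition on their input. We
work in the setting introduced by Schlichtkrull \cite{Sch}. Thus $\I$ is the
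category of the finite sets $\mathbf n=\{1,\dots,n\}$ and injections, and $\I\U$
is the category of $\I$-spaces with its convolution product $\boxtimes$. An
\emph{$\I$-equivalence} is a map that induces a weak homotopy equivalence on the
homotopy colimits $X_{h\I}$. Let $F(n)$ be the monoid of based self-homotopy
equivalences of $S^n$. The spaces $BF(n)$ form a commutative $\I$-space monoid
$BF$, and they carry the sectioned quasifibrations
\[
p\co V(n)=B(*,F(n),S^n)\to BF(n).
\]
A map of $\I$-spaces $f\co X\to BF$ has a symmetric Thom spectrum $T(f)$, whose
$n$th space is $f_n^*V(n)/X(n)$.

Two theorems govern the functor $T\co\I\U/BF\to\Sp^{\Sigma}$. By
\cite[Theorem~1.1]{Sch} it is strong symmetric monoidal; it also preserves
colimits and tensors with unbased spaces \cite[\S3.2]{Sch}. By
\cite[Theorem~1.4]{Sch} it takes $\I$-equivalences between $T$-good objects to
stable equivalences. Here $f$ is \emph{$T$-good} if $T(f)\to T\Gamma(f)$ is a
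stable equivalence, where $\Gamma$ is the level-wise path replacement
\[
\Gamma_f(X)(n)=\{(x,\omega)\in X(n)\times BF(n)^I: f(x)=\omega(0)\},\qquad
\Gamma(f)(x,\omega)=\omega(1).
\]
Hence $T\Gamma$ takes all $\I$-equivalences to stable equivalences. But $T\Gamma$
is only lax monoidal, so one has had to choose between the two theorems.

\subsection{Homotopy invariance over $BF$}
Our first result removes the $T$-goodness hypothesis, without changing the source
or the target category and without losing the strict monoidal structure.

\begin{theorem}\label{thm:BF}
There is a functor $\Lambda$ on $\I\U/BF$, with natural inclusions
$\id\subset\Lambda\subset\Gamma$, such that
$\hT=T\Lambda\co\I\U/BF\to\Sp^{\Sigma}$ has the following properties.
\begin{enumerate}
\item[(i)] It is strong symmetric monoidal, and it preserves colimits and tensors
with unbased spaces.
\item[(ii)] It takes every $\I$-equivalence to a stable equivalence. Moreover, for
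every $f$ the map $\hT(f)\to T\Gamma(f)$ is at each level a based homotopy
equivalence of well-based spaces.
\item[(iii)] The transformations $T\to\hT\to T\Gamma$ are monoidal. The map
$T(f)\to\hT(f)$ is an isomorphism if $f$ factors through $BO$, and it is a stable
equivalence if and only if $f$ is $T$-good.
\end{enumerate}
\end{theorem}

The definition of $\Lambda$ is explicit. Each point $b$ of $BF(n)$ has a finest
decomposition as a product of points in spaces $BF(a)$, where $a$ runs through
the blocks of a partition of $\mathbf n$. We call a path starting at $b$
\emph{admissible} if it respects this decomposition and does not move the factors
that lie in $BO(a)$. Then $\Lambda$ is defined like $\Gamma$, using only
admissible paths. This restriction makes the multiplication of paths bijective,
and the main work is to show that it is homotopically harmless.

It follows formally from (i) that $\hT$ preserves actions of arbitrary operads
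and commutes up to isomorphism with free algebras and with the cyclic bar
construction. By (ii), none of the maps to $BF$ that occur in such constructions
has to be checked for $T$-goodness.

Some modification of $T$ is necessary. This is asserted in \cite[\S1.3]{Sch}, and
we supply an example in which the domain is an interval.

\begin{proposition}\label{prop:example}
There is a path $u\co I\to BF(1)$ whose Thom space has $H_2(T(u))\neq0$.
Consequently $T$ takes a level equivalence of cofibrant objects in $\I\U/BF$ to a
map that is not a stable equivalence.
\end{proposition}

\subsection{Thom spectra over the Picard space}
Let $R$ be a flat commutative symmetric ring spectrum of simplicial sets. Every
commutative symmetric ring spectrum is stably equivalent to the realization of
one of these \cite{Shi}. We write $\Sp^{\Sigma}_R$ for the category of modules
over the realization of $R$, and $\Mod_R$ for its underlying $\infty$-category.
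The Picard space $\Pic(R)\subset\Mod_R$ consists of the invertible modules and
their equivalences. The $\infty$-categorical Thom spectrum of a map
$\xi\co K\to\Pic(R)$ is the colimit $\Th(\xi)$ of $\xi$ in $\Mod_R$
\cite{ABGHR,ABG}.

\begin{theorem}\label{thm:Pic}
There are a commutative $\I$-space monoid $P$, an equivalence of $E_\infty$ spaces
$P_{h\I}\simeq\Pic(R)$, and a functor $T_R\co\I\U/P\to\Sp^{\Sigma}_R$ with the
following properties.
\begin{enumerate}
\item[(i)] It is strong symmetric monoidal with respect to $\boxtimes$ and
$\wedge_R$, and it preserves colimits and tensors with unbased spaces.
\item[(ii)] It takes every $\I$-equivalence to a stable equivalence. Moreover, for
every $f\co X\to P$ the module $T_R(f)$ is naturally equivalent to
$\Th(X_{h\I}\to P_{h\I}\simeq\Pic(R))$.
\end{enumerate}
\end{theorem}

Restricting to the component of the unit gives such a functor over a model of
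$BGL_1(R)$. More generally, $P$ may be replaced by any cofibrant commutative
$\I$-space monoid with an $E_\infty$ map to $\Pic(R)$; see
Corollary~\ref{cor:base}.

\subsection{Relation to earlier work}
The functor $\Gamma$ goes back to Lewis \cite[IX]{LMS}. The $R$-module Thom
spectrum functors of Basu, Sagave and Schlichtkrull \cite{BSS} and of Hebestreit,
Sagave and Schlichtkrull \cite{HeSS} are defined over models of $BGL_1(R)$. They
obtain homotopy invariance from fibrant replacements, and they are lax symmetric
monoidal. Graded Thom spectra of virtual vector bundles are treated in
\cite{SS19}. The functor $\Th$ is symmetric monoidal in the $\infty$-categorical
sense \cite{ABG}, so by Nikolaus and Sagave \cite{NS} it is represented by a strong
symmetric monoidal left Quillen functor between some pair of model categories.
That result does not give the target $\Sp^{\Sigma}_R$, and it does not concern
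non-cofibrant objects. We make no claim that $\hT$ or $T_R$ is left Quillen.

Several ingredients come from elsewhere. Malkiewich \cite{Mal} makes systematic
use of the fact that path replacement commutes with \emph{external} smash products.
Shrinking a fibration over a closed subspace, as in Section~\ref{sec:Lambda}, is
analogous to Voevodsky's equivalence extension construction \cite{KL}. The monoid
$P$ comes from the rectification of permutative categories by Schlichtkrull and
Solberg \cite{ScSo}. The \'etale spaces in the definition of $T_R$ form the
universal principal bundle over the classifying space of a category, studied by
Moerdijk \cite{Mo} and Weiss \cite{We}. Proposition~\ref{prop:example} uses an
infinite product of commutators, as in \cite{Gr} and \cite{EKR}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts about cofibrations and filtered spaces,
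and Section~\ref{sec:types} filters $BF(n)$ by types of smash product
decompositions. We define $\Lambda$ and prove Theorem~\ref{thm:BF} in
Section~\ref{sec:Lambda}. Proposition~\ref{prop:example} is proved in
Section~\ref{sec:example}, and Theorem~\ref{thm:Pic} in Section~\ref{sec:Pic}. The
latter is independent of Sections \ref{sec:prelim}--\ref{sec:example} and uses two
lemmas on \'etale spaces from Appendix~\ref{app}.

\subsection{Notation and conventions}
Subspaces, products and mapping spaces are formed in the category $\U$ of
compactly generated weak Hausdorff spaces. Fibrations and cofibrations of spaces
are meant in the sense of Hurewicz. For a finite set $a$ we write $S^a$ for the
one-point compactification of $\R^a$, and $O(a)\subset F(a)$ for the orthogonal
group and the monoid of based self-homotopy equivalences. The evaluation maps on
a path space are $e_0$ and $e_1$. We use two results of Lewis. Pullback along an
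open map preserves all colimits in $\U$ \cite{Le}. Pullback along a fibration does
so if the base is locally equiconnected, that is, if its diagonal is a cofibration
\cite[IX, 1.1 and 1.2]{LMS}.

\section{Preliminaries on cofibrations and filtered spaces}\label{sec:prelim}
We say that a closed subspace is \emph{cofibred} if its inclusion is a
cofibration. A cofibration that is a homotopy equivalence has the left lifting
property with respect to fibrations \cite{St2}. We also need the following
standard facts.
\begin{enumerate}
\item[(C1)] If $A\subset A'$ are both cofibred in $X$, then $A$ is cofibred in $A'$
\cite[Lemma~5]{St2}.
\item[(C2)] If $A_1,\dots,A_k$ and all their intersections are cofibred in $X$, then
so is their union \cite{Li}.
\item[(C3)] The preimage of a cofibred subspace under a fibration is cofibred
\cite[Theorem~12]{St1}.
\item[(C4)] A cofibration between fibrations over $B$ is a fibre-wise cofibration,
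so it remains a cofibration after any base change (Heath and Kamps; see
\cite[\S2.1]{Mal}).
\item[(C5)] A closed subspace of a metric ANR is cofibred if it is itself an ANR
\cite{Hu}.
\item[(C6)] A subspace $A\subset X$ is cofibred if and only if there are a function
$u\co X\to I$ with zero set $A$ and a homotopy $h$ relative to $A$ such that
$h_0=\id$ and $h_1(x)\in A$ whenever $u(x)<1$ \cite{St1}.
\end{enumerate}
By (C6), if $A$ is cofibred in $X$, then $A^I$ is cofibred in $X^I$. Likewise, a zero
set that is a strong deformation retract is cofibred.

\begin{lemma}\label{lem:ANR}
Let $X_\bullet\subset Y_\bullet$ be simplicial spaces such that each
$X_k\subset Y_k$ is a closed inclusion of metric ANRs. Then $|X_\bullet|$ is
cofibred in $|Y_\bullet|$. The space $|Y_\bullet|$ is locally equiconnected and has
the homotopy type of a CW complex.
\end{lemma}
\begin{proof}
Any intersection of the subspaces $X_k$ and $s_iY_{k-1}$ of $Y_k$ is the image of
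some $X_j$ or $Y_j$ under an iterated degeneracy, hence is a closed ANR. Their
union is therefore cofibred by (C2) and (C5). The first claim now follows from the
skeleton filtration. So does the last one, since ANRs have the homotopy types of CW
complexes \cite{Mi}. For local equiconnectedness, apply the first claim to the
diagonal.
\end{proof}

Let $Q$ be a finite poset with meets and a largest element. A \emph{$Q$-filtration}
of $X$ is a family of closed subspaces $X_r$, the largest of which is $X$, such
that $X_r\cap X_s=X_{r\wedge s}$. A map is \emph{filtered} if it preserves the
filtrations. A closed subspace $A$ inherits the filtration $A_r=A\cap X_r$. We call
$(X,A)$ an \emph{acyclic pair} if all $X_r$ and $A_r$ are cofibred in $X$ and all the
inclusions $A_r\to X_r$ are homotopy equivalences.

\begin{lemma}\label{lem:lift}
Let $(X,A)$ be an acyclic pair, and let $E\to B$ be a filtered map such that each
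$E_r\to B_r$ is a fibration. Then every filtered lift over $A$ of a filtered map
$X\to B$ extends to a filtered lift $X\to E$.
\end{lemma}
\begin{proof}
The space $A_r'=A_r\cup\bigcup_{s<r}X_s$ is cofibred in $X_r$ by (C1) and (C2). We
show by induction on $r$ that $A'_r\to X_r$ is a homotopy equivalence. Choose a
linear order extending the order of $Q$, and adjoin the spaces $X_s$ with $s<r$ to
$A_r$ in this order. Each step is a pushout of $A'_s\to X_s$. Hence $A_r\to A'_r$ is a
homotopy equivalence, and so is $A_r'\to X_r$. We can now construct the lifts
$X_r\to E_r$ in the same order, extending at each step from $A_r'$ to $X_r$.
\end{proof}

\section{Smash product decompositions}\label{sec:types}
\begin{definition}
A \emph{type} on $\mathbf n$ is a partition of $\mathbf n$ into non-empty blocks, each
of which is declared to be \emph{linear} or \emph{free}. We write $\lambda\le\mu$ if
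$\lambda$ refines $\mu$ and every block of $\lambda$ contained in a linear block of
$\mu$ is linear.
\end{definition}

The types form a finite poset with a largest element. The meet $\lambda\wedge\mu$
has as blocks the non-empty intersections $a\cap b$ of blocks of $\lambda$ and $\mu$,
and $a\cap b$ is linear if $a$ or $b$ is. The smash product defines a homomorphism
\begin{equation}\label{eq:Flambda}
F_\lambda=\prod_{a\text{ linear}}O(a)\times\prod_{a\text{ free}}F(a)\to F(n).
\end{equation}

\begin{lemma}\label{lem:types}
The map \eqref{eq:Flambda} is a closed embedding, and
$F_\lambda\cap F_\mu=F_{\lambda\wedge\mu}$.
\end{lemma}
\begin{proof}
For the first claim it suffices to consider $F(a)\times F(a')\to F(n)$, where
$\mathbf n=a\sqcup a'$. These are metric spaces. Suppose that $f_k\wedge g_k$ converges
to $h\in F(n)$, and choose $(x_0,y_0)\in\R^a\times\R^{a'}$ with
$h(x_0,y_0)\ne\infty$. For large $k$ the points $g_k(y_0)$ lie in a compact set
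$K\subset\R^{a'}$. The maps $x\mapsto f_k(x)\wedge g_k(y_0)$ then take values in the
compact subspace $S^a\wedge K_+$ of $S^n$, and they converge uniformly. Projecting to
$S^a$ shows that $f_k$ converges to a based map $f$. Similarly $g_k$ converges to some
$g$. Then $h=f\wedge g$, and $f$ and $g$ have degree $\pm1$ because degrees multiply.
Thus a sequence in $F(a)\times F(a')$ converges whenever its image does. This proves
that the map is injective and closed.

Say that $h$ \emph{splits along} $a$ if $h=f\wedge g$ with $f\in F(a)$. We claim that
if $h$ also splits along $b$, then $f$ splits along $a\cap b$. Write $h=f'\wedge g'$
with $f'\in F(b)$, and fix $y\in\R^{a'}$ with $g(y)\neq\infty$. Decompose $y=(y_1,y_2)$
and $x=(x_1,x_2)\in\R^a$ according to $b$ and its complement. Then
\[
f(x)\wedge g(y)=f'(x_1,y_1)\wedge g'(x_2,y_2).
\]
Let $f_1(x_1)$ be the component of $f'(x_1,y_1)$ in $\R^{a\cap b}$, or $\infty$ if that
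point is $\infty$, and define $f_2(x_2)$ from $g'$ in the same way. Then
$f(x)=f_1(x_1)\wedge f_2(x_2)$. Fixing $x_2$ with $f_2(x_2)\neq\infty$ exhibits $f_1$ as a
restriction of $f$, so $f_1$ extends to a based continuous self-map of $S^{a\cap b}$.
The same holds for $f_2$, and both maps have degree $\pm1$. This proves the claim.

By repeated use of the claim, an element of $F_\lambda\cap F_\mu$ is a smash product
of factors indexed by the blocks of $\lambda\wedge\mu$. If a smash product is
orthogonal, then so are its factors. Hence the element lies in
$F_{\lambda\wedge\mu}$. The opposite inclusion is clear.
\end{proof}

Put $B_\lambda=BF_\lambda$ and $V_\lambda=B(*,F_\lambda,S^n)$. Realization preserves
finite limits. So $B_\lambda$ is the product of the spaces $BO(a)$ and $BF(a)$ given by
its blocks, $V_\lambda=p^{-1}(B_\lambda)$, and
$B_\lambda\cap B_\mu=B_{\lambda\wedge\mu}$. The space $F(a)$ is open in the ANR of based
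self-maps of $S^a$ \cite{Hu}, so each $F_\lambda$ is an ANR. By Lemma~\ref{lem:ANR},
$B_\lambda$ is cofibred in $BF(n)$, and both $V_\lambda$ and the section are cofibred in
$V(n)$. All these spaces are locally equiconnected and have the homotopy types of CW
complexes. Finally, $p\co V_\lambda\to B_\lambda$ is a quasifibration, since $F_\lambda$
is grouplike and well-based \cite[Theorem~7.6]{May}.

Each $b\in BF(n)$ has a least type $\lambda(b)$ with $b\in B_{\lambda(b)}$. An injection
$\alpha\co\mathbf m\sqcup\mathbf m'\to\mathbf n$ gives a multiplication map
\[
\alpha_*\co BF(m)\times BF(m')\to BF(n),
\]
which is a closed embedding by the above. Given types $\lambda$ on $\mathbf m$ and
$\lambda'$ on $\mathbf m'$, let $\alpha_*(\lambda,\lambda')$ be the type consisting of the
images of their blocks and of the remaining singletons, declared linear.

\begin{lemma}\label{lem:product}
We have $\lambda(\alpha_*(b,b'))=\alpha_*(\lambda(b),\lambda(b'))$.
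\end{lemma}
\begin{proof}
The inequality $\le$ is clear. It implies that the left side has the form
$\alpha_*(\mu,\mu')$ with $\mu\le\lambda(b)$ and $\mu'\le\lambda(b')$. By uniqueness of
the factors, $b\in B_\mu$ and $b'\in B_{\mu'}$. Hence $\mu=\lambda(b)$ and
$\mu'=\lambda(b')$.
\end{proof}

\section{The replacement functor $\Lambda$}\label{sec:Lambda}
\subsection{Admissible paths}
Let $\Pi_\lambda\subset BF(n)^I$ be the space of paths in $B_\lambda$ whose components in
the linear blocks are constant. Thus
\[
\Pi_\lambda\cong\prod_{a\text{ linear}}BO(a)\times\prod_{a\text{ free}}BF(a)^I,
\qquad \Pi_\lambda\cap\Pi_\mu=\Pi_{\lambda\wedge\mu}.
\]

\begin{definition}
A path $\omega$ in $BF(n)$ is \emph{admissible} if $\omega\in\Pi_\lambda$ for every
$\lambda$ with $\omega(0)\in B_\lambda$, or equivalently for
$\lambda=\lambda(\omega(0))$. We write $A(n)\subset BF(n)^I$ for the subspace of
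admissible paths.
\end{definition}

\begin{lemma}\label{lem:cartesian}
For every injection $\alpha\co\mathbf m\sqcup\mathbf m'\to\mathbf n$, pointwise
multiplication of paths gives a pullback square
\[
\begin{CD}
A(m)\times A(m')@>\alpha_*>>A(n)\\
@Ve_0\times e_0VV @VVe_0V\\
BF(m)\times BF(m')@>\alpha_*>>BF(n).
\end{CD}
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:product}, the admissible paths starting at $\alpha_*(b,b')$ are
exactly the products of admissible paths starting at $b$ and at $b'$. The square is
a pullback of spaces because the lower map is a closed embedding, and therefore
induces an embedding of path spaces.
\end{proof}

In particular $A$ is a commutative $\I$-space monoid, and $e_0,e_1\co A\to BF$ are
monoid maps. For $f\co X\to BF$ we define
\[
\Lambda_f(X)=\{(x,\omega)\in X\times A: f(x)=\omega(0)\},\qquad
\Lambda(f)(x,\omega)=\omega(1).
\]
Constant paths are admissible, so $\id\subset\Lambda\subset\Gamma$.

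\subsection{Deformation onto the admissible paths}
Fix $n$ and write $B=BF(n)$ and $V=V(n)$. Consider the fibration
\[
q\co E=\{(\omega,v)\in B^I\times V:\omega(1)=p(v)\}\to B,\qquad
q(\omega,v)=\omega(0).
\]
Let $E^0\cong B^I$ be the subspace where $v$ lies on the section. Let $E_\lambda$ be the
subspace where $\omega\in\Pi_\lambda$, and let $W$ be the subspace where $\omega$ is
admissible. Thus
\begin{equation}\label{eq:W}
W=\{w\in E: w\in E_\lambda\text{ for all $\lambda$ with }q(w)\in B_\lambda\}.
\end{equation}
Put $E^0_\lambda=E^0\cap E_\lambda\cong\Pi_\lambda$ and $W^0=E^0\cap W\cong A(n)$.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(a)] The spaces $E_\lambda$ and $E^0_\lambda$ are cofibred in $E$.
\item[(b)] The maps $q\co E_\lambda\to B_\lambda$ and $q\co E^0_\lambda\to B_\lambda$ are
fibrations.
\item[(c)] For $\nu\le\mu$, the inclusions $E_\nu\to E_\mu\cap q^{-1}(B_\nu)$ and
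$E^0_\nu\to E^0_\mu\cap q^{-1}(B_\nu)$ are homotopy equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The constant paths in $BO(a)^I$ form a strong deformation retract. They also form
a zero set, since the diagonal of $BO(a)$ does. Hence $\Pi_\lambda$ is cofibred in
$B_\lambda^I$, which is cofibred in $B^I$. The projection $E\to V$ is a fibration, so by
(C3) both $E^0$ and $E'=\{(\omega,v):v\in V_\lambda\}$ are cofibred in $E$. This settles
the case of $E^0_\lambda$. Next, $\Pi_\lambda\subset e_1^{-1}(B_\lambda)$ is a cofibration
by (C1) and (C3), and $e_1$ makes both spaces fibrations over $B_\lambda$. Its base
change along $V_\lambda\to B_\lambda$ is the inclusion $E_\lambda\subset E'$, which is
therefore a cofibration by (C4).

(b) This is clear for $E^0_\lambda$. Write $F_\lambda=G\times G'$, where $G$ is the product
over the linear blocks. The group $G$ acts on $Y=B(*,G',S^n)$ over $BG'$, and
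$V_\lambda\cong B(*,G,Y)$ is a numerable fibre bundle over $BG$ with fibre $Y$ and
structure group $G$ \cite[\S8]{May}. Locally over $BG$, the map
$E_\lambda\to BG\times BG'$ is therefore the product of an identity map with the path
fibration associated to $Y\to BG'$. By Dold's theorem \cite{Do} it is a fibration.

(c) In the second inclusion both spaces deform onto $B_\nu$, by shrinking paths to
their starting points. For the first, shrinking paths to their end points deforms
$E_\mu$ onto the copy of $V_\mu$ formed by the constant paths, where $q=p$. Since
$V_\mu\to B_\mu$ is a quasifibration, the sphere $p^{-1}(b)$ maps to the fibre of $E_\mu$
over $b$ by a weak equivalence. The same holds for $\nu$. So the inclusion is a
fibre-wise weak equivalence of fibrations over $B_\nu$, hence a weak equivalence. Its
source is homotopy equivalent to $V_\nu$, and its target to the homotopy pullback of
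$B_\nu\to B_\mu\leftarrow V_\mu$. Both have the homotopy types of CW complexes
\cite{Mi}, and Whitehead's theorem applies.
\end{proof}

\begin{lemma}\label{lem:H}
For each type $\lambda$ there is a homotopy $H^\lambda_s\co E\to E$ over $B$ that
starts at the identity, preserves all $E_\mu$ and $E^0_\mu$, is stationary on
$E_\lambda$, and satisfies $H^\lambda_1(q^{-1}(B_\lambda))\subset E_\lambda$.
\end{lemma}
\begin{proof}
Let $Q$ be the product of the poset of types with $\{0<1\}$. Filter $E$ by
$(\mu,0)\mapsto E^0_\mu$ and $(\mu,1)\mapsto E_\mu$, and filter $B$ by
$(\mu,i)\mapsto B_\mu$. Give $Z=q^{-1}(B_\lambda)$ the induced filtration. Its terms are
the preimages of $B_{\lambda\wedge\mu}$ in $E^0_\mu$ and $E_\mu$, so they are cofibred in
$E$ by Lemma~\ref{lem:E}(a),(b) and (C3). By Lemma~\ref{lem:E}(c) with
$\nu=\lambda\wedge\mu$, the pair $(Z,E_\lambda)$ is acyclic. By the product theorem for
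cofibrations, so are
\[
(Z\times I,\ Z\times\partial I\cup E_\lambda\times I)\quad\text{and}\quad
(E\times I,\ E\times0\cup Z\times I).
\]
We apply Lemma~\ref{lem:lift} three times. Applied to $(Z,E_\lambda)$ and
$E_\lambda\to B_\lambda$, it gives a filtered retraction $\rho\co Z\to E_\lambda$ over $B$.
Applied to the second pair and $E\to B$, it gives a filtered homotopy over $B$ from the
inclusion of $Z$ to $\rho$, stationary on $E_\lambda$. Applied to the third pair, it
extends this to a filtered homotopy of $E$ over $B$ that starts at the identity.
\end{proof}

\begin{proposition}\label{prop:W}
The inclusion $(W,W^0)\to(E,E^0)$ is a homotopy equivalence of pairs over $B$. The maps
$q\co W\to B$ and $e_0\co A(n)\to B$ are fibrations.
\end{proposition}
\begin{proof}
List the types as $\lambda_1,\dots,\lambda_k$. For $\mathbf s=(s_1,\dots,s_k)\in I^k$ put
\[
H_{\mathbf s}=H^{\lambda_k}_{s_k}\circ\dots\circ H^{\lambda_1}_{s_1}.
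\]
This is a map over $B$ that preserves $E^0$ and all $E_\mu$. By \eqref{eq:W} it also
preserves $W$. Moreover,
\begin{equation}\label{eq:push}
H_{\mathbf s}(w)\in E_{\lambda_i}\quad\text{if $q(w)\in B_{\lambda_i}$ and $s_i=1$.}
\end{equation}
Hence $H_{(1,\dots,1)}(E)\subset W$, and the homotopy $H_{(s,\dots,s)}$ proves the first
claim.

For the second claim, let $Z$ be the space of triples $z=(w,\gamma,t)$ in
$W\times B^I\times I$ with $q(w)=\gamma(0)$. Since $E\to B$ is a fibration, there is a map
$L\co Z\to E$ with $qL(z)=\gamma(t)$ and $L(w,\gamma,0)=w$. Choose functions
$\varphi_i\co B\to I$ with zero sets $B_{\lambda_i}$, and consider the closed subspace
\[
Z'=\{(z,\mathbf s)\in Z\times I^k:
s_i\cdot(t+\varphi_i(\gamma(t)))=t\text{ for all }i\}.
\]
The projection $Z'\to Z$ is surjective and closed, hence a quotient map. We claim that
$(z,\mathbf s)\mapsto H_{\mathbf s}(L(z))$ is constant on its fibres. If $t>0$, the fibre is
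a point. If $t=0$, then for each $i$ either $s_i=0$ or $q(w)\in B_{\lambda_i}$. In the
latter case $w\in E_{\lambda_i}$, so in both cases $H^{\lambda_i}_{s_i}$ fixes $w$. Thus the
value on the fibre is $w$.

We obtain a continuous map $L'\co Z\to E$ with $qL'(z)=\gamma(t)$ and $L'(w,\gamma,0)=w$.
If $t>0$ and $\gamma(t)\in B_{\lambda_i}$, then $s_i=1$. So $L'$ takes values in $W$ by
\eqref{eq:push}, and it is a lifting function for $W\to B$. The same argument, starting
from the fibration $E^0\to B$, applies to $W^0\cong A(n)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:BF}}
\begin{proof}[Proof of (i)]
It suffices to show that $\Lambda$ has the stated properties, since $T$ has them. At
level $n$, the functor $\Lambda$ is given by pullback along $e_0\co A(n)\to BF(n)$. This
is a fibration over a locally equiconnected space, so $\Lambda$ preserves colimits. It
clearly preserves tensors.

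The commutative monoid structure of $A$ makes $\Lambda$ lax symmetric monoidal. The
unit map is an isomorphism, because the only admissible path starting at the base
point is constant. For $f\co X\to BF$ and $g\co Y\to BF$, the multiplication map at
level $n$ is the composite
\begin{align*}
(\Lambda_fX\boxtimes\Lambda_gY)(n)
&=\colim_{\mathbf m\sqcup\mathbf m'\to\mathbf n}\Lambda_fX(m)\times\Lambda_gY(m')\\
&\cong\colim_{\mathbf m\sqcup\mathbf m'\to\mathbf n}
\bigl((X(m)\times Y(m'))\times_{BF(n)}A(n)\bigr)\\
&\cong(X\boxtimes Y)(n)\times_{BF(n)}A(n).
\end{align*}
The first homeomorphism comes from Lemma~\ref{lem:cartesian}, and the second from
preservation of colimits. Hence $\Lambda$ is strong symmetric monoidal.
\end{proof}

\begin{proof}[Proof of (ii)]
By definition, $\hT(f)(n)\to T\Gamma(f)(n)$ is the map
\[
j\co f_n^*W/f_n^*W^0\to f_n^*E/f_n^*E^0.
\]
A homotopy equivalence of pairs over $B$ remains one after any base change. So
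Proposition~\ref{prop:W} shows that $j$ has a based homotopy inverse $j'$. Since
$T\Gamma$ takes $\I$-equivalences to stable equivalences, so does $\hT$.

The target of $j$ is well-based by \cite[Lemma~2.2]{Sch}; choose $(u,h)$ as in (C6) for
its base point. A function $V\to I$ whose zero set is the section induces a function
$\varphi$ on the source of $j$ that vanishes only at the base point. Then
$\max(\varphi,uj)$ and a based homotopy from the identity to $j'h_1j$ satisfy (C6). Hence
the source is well-based too.
\end{proof}

\begin{proof}[Proof of (iii)]
The transformations are induced by the monoid maps $BF\to A\to BF^I$, so they are
monoidal. Every admissible path starting in $BO(n)$ is constant, so $X\to\Lambda_f(X)$
is an isomorphism if $f$ factors through $BO$. The last assertion follows from (ii).
\end{proof}

\section{A path with the wrong Thom space}\label{sec:example}
\begin{proof}[Proof of Proposition \ref{prop:example}]
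Let $g\in F(1)$ be the extension to $S^1$ of the function
\[
g(x)=\begin{cases}x,&x\le1,\\ 2-x,&1\le x\le2,\\ x-2,&x\ge2.\end{cases}
\]
The part of $V(1)$ over the $1$-simplex labelled by $g$ is the image of $S^1\times I$,
with one end attached by $g$ and the other by the identity. Parametrize this simplex
as $\varepsilon\co I\to BF(1)$, with $0$ at the end attached by $g$. Put
$C=\{0\}\cup\{1/k:k\ge1\}$ and $u(t)=\varepsilon(\operatorname{dist}(t,C))$. By
compactness, $u^*V(1)$ is the quotient of $S^1\times I$ in which $(x,t)\sim(x',t)$
whenever $t\in C$ and $g(x)=g(x')$. The Thom space $T(u)$ is well-based, since $g$ is a
homeomorphism over a neighbourhood of $\infty$. The map $g$ induces
$\pi\co T(u)\to S^1$.

A point $y\in[0,1]$ has the preimages $x_1=y$, $x_2=2-y$ and $x_3=2+y$ under $g$. Thus
$Y=\pi^{-1}(1/2)$ consists of the vertices $t\in C$ and, for each $k$, three edges
$e_{k,1},e_{k,2},e_{k,3}$ from $1/k$ to $1/(k+1)$. These edges converge to the vertex $0$.
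Put $a_k=e_{k,1}e_{k,2}^{-1}$ and $b_k=e_{k,3}e_{k,2}^{-1}$. Let $\gamma$ be the loop that
runs through
\[
[a_1,b_1]\,e_{1,2}\,[a_2,b_2]\,e_{2,2}\cdots
\]
to the vertex $0$, and then returns along the edges $e_{k,2}$.

The class of $\gamma$ in $H_1(Y)$ is non-zero. Otherwise $\gamma$ would be a product of
$c$ commutators for some $c$. Collapsing the part $t\le1/(N+1)$ takes $\gamma$ to
$\prod_{k\le N}[a_k,b_k]$ in a free group of rank $2N$. The image of this element in
$\bigwedge^2\mathbb Z^{2N}$ has rank $2N$, whereas that of a product of $c$ commutators
has rank at most $2c$. For $N>c$ this is a contradiction.

Now cover $T(u)$ by $O_1=\pi^{-1}((0,3))$ and $O_2=\pi^{-1}(S^1\setminus[1,2])$. Then
$\pi^{-1}((0,1))\cong Y\times(0,1)$ is open and closed in $O_1\cap O_2$, so $\gamma$ is
non-zero in $H_1(O_1\cap O_2)$. Within $O_1$ we can slide $\gamma$ to $y=1$, where
$x_1=x_2$. There each $[a_k,b_k]$ contracts within the part of $\pi^{-1}(1)$ over
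$[1/(k+1),1/k]$. These parts converge to a point, so the contractions can be performed
simultaneously. What remains is a path followed by its reverse, so $\gamma$ is
null-homotopic in $O_1$. Sliding to $y=0$, where $x_2=x_3$, shows in the same way that
$\gamma$ is null-homotopic in $O_2$. The Mayer--Vietoris sequence gives
$H_2(T(u))\neq0$.

Finally, let $F_1$ and $F_1^S$ be the free $\I$-space and the free symmetric spectrum
functors in level $1$. Using $u$, we view $F_1(\{0\})\to F_1(I)$ as a level equivalence
over $BF$. The functor $T$ takes it to $F_1^S(S^1)\to F_1^S(T(u))$ \cite[\S5]{Sch}.
Mapping into Eilenberg--Mac\,Lane spectra shows that this is not a stable equivalence,
since $H^2(T(u);\mathbb Q/\mathbb Z)\ne0$.
\end{proof}

\section{Thom spectra over the Picard space}\label{sec:Pic}
\subsection{A commutative model of $\Pic(R)$}
A map of symmetric spectra of simplicial sets $M\to M'$ is a \emph{flat cofibration}
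if all the latching maps $M_m\cup_{L_mM}L_mM'\to M'_m$ are injective. These are the
$S$-cofibrations of \cite[\S5.3]{HSS}; see also \cite{Schw}.

Let $\kappa$ be an infinite cardinal that bounds the number of simplices of $R$, and let
$\mathcal M$ be the category of simplicial $R$-modules with at most $\kappa$ simplices. It
is closed under smash products, under finite limits and colimits, and under the
factorizations in the stable model structure of \cite[\S5.4]{HSS}. Indeed, the latter
has countably many generating maps, all between finitely presented modules. Consider
the cofibrant objects of $\mathcal M$ that are invertible in the homotopy category,
with the \emph{acyclic cofibrations} as morphisms. They form a symmetric monoidal
category under $\wedge_R$. Choose a small permutative category $(\cP,\otimes,1)$ and a
strong symmetric monoidal equivalence $a\mapsto M_a$ from $\cP$ to this category.

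\begin{lemma}\label{lem:P}
Every morphism of $\cP$ is a monomorphism. The underlying symmetric spectra $M_a$ are
flat, and the maps $M_a\to M_b$ are flat cofibrations. The functor $M$ induces an
equivalence of $E_\infty$ spaces $B\cP\to\Pic(R)$.
\end{lemma}
\begin{proof}
Since $R$ is flat, the generating cofibrations of $R$-modules are flat cofibrations
\cite[Theorem~5.3.7]{HSS}. Hence so are all cofibrations, and in particular they are
injective. This proves the first two claims.

The symmetric monoidal functor $\cP\to\Mod_R$ inverts all morphisms, so it induces an
$E_\infty$ map $B\cP\to\Pic(R)$. Because we have mapping cylinders, the homotopy type of
$B\cP$ is unchanged if we allow all stable equivalences as morphisms
\cite[Lemma~1.6.3]{Wa}. By Dwyer and Kan \cite[\S2]{DK}, the resulting space is the
disjoint union of the classifying spaces of the derived automorphism monoids of the
modules in question. These monoids are the same in $\mathcal M$ as in the category of all
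modules, since $\mathcal M$ is closed under fibrant replacement. Finally, an invertible
module is compact, hence equivalent to an object of $\mathcal M$.
\end{proof}

We now rectify $\cP$ as in \cite[\S7]{ScSo}. Let $\cC(n)$ be the category whose objects
are the $n$-tuples of objects of $\cP$. A morphism from $(a_1,\dots,a_n)$ to
$(b_1,\dots,b_n)$ is a morphism $a_1\otimes\dots\otimes a_n\to b_1\otimes\dots\otimes b_n$
in $\cP$. The product of the entries defines a fully faithful functor
$t_n\co\cC(n)\to\cP$, which is an equivalence for $n\ge1$.

An injection $\alpha\co\mathbf m\to\mathbf n$ acts on tuples by permuting the entries and
inserting units. The symmetry of $\cP$ gives isomorphisms
$\theta_\alpha\co t_m\cong t_n\alpha_*$, and $\alpha$ acts on morphisms by conjugation with
$\theta_\alpha$. Concatenation of tuples and the product of morphisms make $\cC$ a
commutative monoid in $\I$-diagrams of categories. Hence $P(n)=B\cC(n)$ defines a
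commutative $\I$-space monoid.

\subsection{The functor $T_R$}
Call a functor $N$ from a small category $\cC$ to sets \emph{injective} if it takes all
morphisms to injections. Appendix~\ref{app} associates to it a Hausdorff \'etale space
$\Et(N)\to B\cC$. Its stalk at $x$ is $N(\ell(x))$, where $\ell(x)$ is the last vertex of
the open simplex containing $x$. By Lemma~\ref{lem:P}, the functor $\cP(a,t_n(-))$ is
injective for each object $a$ of $\cP$. Put
\[
U_a(n)=\Et\bigl(\cP(a,t_n(-))\bigr)\to P(n).
\]
The isomorphisms $\theta_\alpha$ make $U_a$ an $\I$-space over $P$, and it is
contravariant in $a$. The product of morphisms gives maps
$U_a(m)\times U_b(m')\to U_{a\otimes b}(m+m')$, and the identity of $1$ gives a point of
$U_1(0)$. With this structure, $a\mapsto U_a$ is a lax symmetric monoidal functor
$\cP^{\op}\to\I\U/P$.

Let $\SI\co\I\U\to\Sp^{\Sigma}$ be the functor with $\SI[Z](n)=S^n\wedge Z(n)_+$. It is a
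strong symmetric monoidal left adjoint, and it takes all $\I$-equivalences to stable
equivalences \cite[\S2]{BSS}. From now on $M_a$ also denotes the realization of $M_a$.

\begin{definition}
For $f\co X\to P$, put $X_a=X\times_PU_a$ and
\[
T_R(f)=\int^{a\in\cP}M_a\wedge\SI[X_a].
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:Pic}(i)]
The maps $U_a(n)\to P(n)$ are open, so $X\mapsto X_a$ preserves colimits. It also
preserves tensors. Hence $T_R$ preserves both.

The functor $X\mapsto(a\mapsto X_a)$ is lax symmetric monoidal with respect to Day
convolution of functors $\cP^{\op}\to\I\U$. We show that it is strong. It takes the unit
to $c\mapsto\cP(c,1)$, which is the unit. For products we must show that
\begin{equation}\label{eq:Day}
\int^{a,b}\cP(c,a\otimes b)\times(X_a\boxtimes Y_b)\to(X\boxtimes Y)_c
\end{equation}
is an isomorphism. Fix $\alpha\co\mathbf m\sqcup\mathbf m'\to\mathbf n$ and consider
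\[
\int^{a,b}\cP(c,a\otimes b)\times X_a(m)\times Y_b(m')\to
(X(m)\times Y(m'))\times_{P(n)}U_c(n).
\]
The source is a colimit of \'etale spaces over $X(m)\times Y(m')$. On stalks the map has
the form
\[
\int^{a,b}\cP(c,a\otimes b)\times\cP(a,d)\times\cP(b,d')\to\cP(c,d\otimes d'),
\]
which is bijective by the Yoneda lemma. So it is a homeomorphism by the remarks at the
start of Appendix~\ref{app}. Now pass to the colimit over $\alpha$, which commutes with
pullback along the open map $U_c(n)\to P(n)$. This proves that \eqref{eq:Day} is an
isomorphism.

The functor $Z\mapsto\int^aM_a\wedge\SI[Z_a]$ is strong symmetric monoidal for Day
convolution, because $M$ and $\SI$ are strong symmetric monoidal and all the products
involved preserve colimits in each variable. Thus $T_R$ is a composite of strong
symmetric monoidal functors.
\end{proof}

\subsection{Homotopy invariance}
We first show that the coend defining $T_R(f)$ is a homotopy coend, for every $f$. For a
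functor $Y$ from $\cP^{\op}$ to symmetric spectra, let $B(M,\cP,Y)$ be the realization of
\[
[k]\mapsto\bigvee_{a_0\to\dots\to a_k}M_{a_0}\wedge Y_{a_k}.
\]
We use the same notation for the unbased bar construction.

\begin{lemma}\label{lem:sets}
For every injective functor $N$ on $\cP$ and every $f\co X\to P$, the map
$B(N,\cP,X_\bullet)\to\int^aN(a)\times X_a$ is a level equivalence of $\I$-spaces.
\end{lemma}
\begin{proof}
By the Yoneda lemma on stalks, the target at level $n$ is
$Y=X(n)\times_{P(n)}\Et(Nt_n)$. The source is the homotopy colimit of the spaces $X_a(n)$,
indexed by the opposite of the category of pairs $(a,s)$ with $s\in N(a)$. Each of these
spaces is \'etale over $Y$, by the map $(x,\phi)\mapsto(x,\phi_*s)$. Consider a point
$(x,s')$ of $Y$, so that $s'\in N(c)$ with $c=t_n\ell(f(x))$. The homotopy colimit of the
stalks at this point is the classifying space of the category of triples
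$(a,s,\phi\co a\to c)$ with $\phi_*s=s'$. This category has the terminal object
$(c,s',\id)$, so Lemma~\ref{lem:descent} applies.
\end{proof}

\begin{proposition}\label{prop:bar}
For every $f\co X\to P$, the natural map of $R$-modules
$B(M,\cP,\SI[X_\bullet])\to T_R(f)$ is a level equivalence.
\end{proposition}
\begin{proof}
We may forget the $R$-module structures. Let $N_{m,k}(a)$ be the $\Sigma_m$-set of
non-degenerate $k$-simplices of $(M_a)_m$ that lie outside the latching space $L_mM_a$.
The maps $M_a\to M_b$ are flat cofibrations of flat spectra, so $N_{m,k}$ is an injective
functor on $\cP$. Let $G_m$ be the left adjoint of evaluation at level $m$, defined on
based $\Sigma_m$-spaces. The skeleton filtration of a symmetric spectrum \cite{Schw}
passes from stage $m-1$ to stage $m$ by a pushout of $G_m(L_mM_a)\to G_m((M_a)_m)$. Refine
it by the simplicial skeleta. This builds the functor $M$, naturally in $a$, by
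successive pushouts of the maps
\begin{equation}\label{eq:cells}
G_m(N_{m,k}(a)_+)\wedge\partial\Delta^k_+\to G_m(N_{m,k}(a)_+)\wedge\Delta^k_+ .
\end{equation}

Both the bar construction and the coend, viewed as functors of $M$, preserve colimits
and smash products with based spaces. By the gluing and colimit lemmas for
cofibrations, it therefore suffices to treat $M=G_m(N_+)$ for an injective functor $N$
to $\Sigma_m$-sets, and to see that both sides are then level-wise well-based. In this
case both sides are trivial at levels $n<m$. At a level $n\geq m$ they have the form
\[
(\Sigma_n)_+\wedge_{\Sigma_m\times\Sigma_{n-m}}\bigl(S^{n-m}\wedge Z(n-m)_+\bigr),
\]
where $Z$ is the source or the target of the map in Lemma~\ref{lem:sets}. This is a
finite wedge of copies of the well-based space $S^{n-m}\wedge Z(n-m)_+$, so that lemma
finishes the proof.
\end{proof}

Put $X^\sharp=B(*,\cP,X_\bullet)$. This $\I$-space maps to the constant $\I$-space $B\cP$.
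It also maps to $X$, and this map is a level equivalence by Lemma~\ref{lem:sets} with
$N=*$. In particular we have maps
\begin{equation}\label{eq:zigzag}
P\xleftarrow{\ \sim\ }P^\sharp\longrightarrow B\cP.
\end{equation}
For $n\geq1$ the category of elements of $\cP(a,t_n(-))$ has an initial object, so
$U_a(n)$ is contractible by Lemma~\ref{lem:etale}. The second map in \eqref{eq:zigzag} is
therefore a weak equivalence at all positive levels. It is an $\I$-equivalence, since
the positive objects are homotopy cofinal in $\I$ \cite{SS12}. The functor $U$ is lax
symmetric monoidal on the permutative category $\cP^{\op}$. So the Barratt--Eccles
operad acts on its homotopy colimit $P^\sharp$, by the construction in
\cite[\S6.1]{Sch}, and both maps in \eqref{eq:zigzag} respect the action. Together with
Lemma~\ref{lem:P}, this defines the equivalence of $E_\infty$ spaces
$P_{h\I}\simeq\Pic(R)$.

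\begin{proof}[Proof of Theorem \ref{thm:Pic}(ii)]
Smashing with $M_a$ preserves stable equivalences of level-wise well-based spectra.
Indeed, it preserves level equivalences between them by induction over the cells
\eqref{eq:cells}, and this reduces the claim to the simplicial statement
\cite[Lemma~5.3.10]{HSS}. Every $\I$-space $Z$ is linked to the constant $\I$-space
$Z_{h\I}$ by a natural chain of $\I$-equivalences \cite[\S5]{Sch}. Applying this to each
$X_a$ and using Proposition~\ref{prop:bar}, we get a natural chain of stable
equivalences of $R$-modules
\[
T_R(f)\simeq B\bigl(M,\cP,\Sigma^\infty_+(X_\bullet)_{h\I}\bigr).
\]

For a presheaf of spaces $Z$ on $\cP$, the module $B(M,\cP,\Sigma^\infty_+Z)$ is the value
at $Z$ of the colimit preserving extension of $M\co\cP\to\Mod_R$ to the $\infty$-category
of presheaves. The functor $M$ factors through $B\cP\simeq\Pic(R)$. Hence this extension
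is
\[
Z\mapsto\Th\bigl(B(*,\cP,Z)\to B\cP\simeq\Pic(R)\bigr),
\]
since the latter functor preserves colimits and restricts to $M$ on representable
presheaves. For $Z=(X_\bullet)_{h\I}$ we have $B(*,\cP,Z)\cong(X^\sharp)_{h\I}$. Its map to
$B\cP$ factors through $(P^\sharp)_{h\I}$, and the level equivalences $X^\sharp\to X$ and
$P^\sharp\to P$ are compatible with $f$. Therefore
\[
T_R(f)\simeq\Th\bigl(X_{h\I}\to P_{h\I}\simeq\Pic(R)\bigr),
\]
naturally in $f$. In particular $T_R$ takes $\I$-equivalences to stable equivalences.
\end{proof}

\begin{remark}
If $X$ and $Y$ are cofibrant, then $T_R(f)\wedge_RT_R(g)\cong T_R(f\boxtimes g)$ is also the
derived smash product. Indeed, by (ii) the comparison map is a transformation between
functors that preserve homotopy colimits in each variable. It thus suffices to consider
free $\I$-spaces on single points $x\in P(m)$. For these $T_R$ takes the cofibrant value
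$M_{t_m\ell(x)}\wedge F^S_m(S^m)$, where $F^S_m$ is the free symmetric spectrum functor in
level $m$.
\end{remark}

\begin{corollary}\label{cor:base}
Let $D$ be a commutative $\I$-space monoid that is cofibrant in the positive projective
$\I$-model structure of \cite{SS12}, and let $\xi\co D_{h\I}\to\Pic(R)$ be an $E_\infty$
map. Then Theorem~\ref{thm:Pic}(i) and (ii) hold for a functor
$\I\U/D\to\Sp^{\Sigma}_R$, with $\xi$ in place of $P_{h\I}\simeq\Pic(R)$.
\end{corollary}
\begin{proof}
The maps $P(m)\to P(n)$ with $m\geq1$ are induced by equivalences of categories, so $P$
is positive fibrant. Commutative $\I$-space monoids are Quillen equivalent to $E_\infty$
spaces \cite[Theorem~1.2]{SS12}, so $\xi$ is represented by a monoid map $D\to P$.
Composition with this map is a strong symmetric monoidal functor $\I\U/D\to\I\U/P$ that
preserves colimits, tensors and $\I$-equivalences. Compose it with $T_R$.
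\end{proof}

\appendix
\section{\'Etale spaces}\label{app}
An \emph{\'etale space} over $Y$ is a local homeomorphism $Z\to Y$, and its fibres are
called \emph{stalks}. A map of \'etale spaces over $Y$ is itself a local homeomorphism,
so it is a homeomorphism if it is bijective. A colimit of \'etale spaces, formed among
all topological spaces, is \'etale and is computed stalk-wise. Consequently a cocone of
\'etale spaces in $\U$ that is a colimit on every stalk is a colimit in $\U$.

\subsection{\'Etale spaces over classifying spaces}
Let $N$ be an injective functor on a small category $\cC$. A simplex
$\sigma=(c_0\to\dots\to c_k)$ has a characteristic map $\chi_\sigma\co\Delta^k\to B\cC$.
The last vertex of the open simplex containing $\chi_\sigma(t)$ is
$\ell(\chi_\sigma(t))=c_{m(t)}$, where $m(t)=\max\{j:t_j>0\}$. As a set, $\Et(N)$ consists
of the pairs $(x,s)$ with $x\in B\cC$ and $s\in N(\ell(x))$. Its pullback along
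$\chi_\sigma$ is in bijection with the open subspace
\[
\Et_\sigma=\{(t,s)\in\Delta^k\times N(c_k): s\text{ is in the image of }N(c_{m(t)})\}
\]
of $\Delta^k\times N(c_k)$. We give $\Et(N)$ the final topology with respect to the maps
$\Et_\sigma\to\Et(N)$. A functor $\phi\co\cC'\to\cC$ and a transformation $N'\to N\phi$ of
injective functors induce a continuous map $\Et(N')\to\Et(N)$ over $B\phi$.

\begin{lemma}\label{lem:etale}
The space $\Et(N)$ is Hausdorff and \'etale over $B\cC$. It is contractible if the
category of elements of $N$ has an initial object.
\end{lemma}
\begin{proof}
Given $x\in B\cC$, we build an open neighbourhood $O$ by induction over the skeleta,
starting with the open simplex containing $x$. In each non-degenerate simplex $\sigma$ of
higher dimension, we add the open segments that join the barycentre to the boundary
points already in $O$. An element $s\in N(\ell(x))$ determines a section $\tilde s$ over
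$O$. It is constant on the initial open simplex, and on each segment it is the image in
$N(c_k)$ of its value at the boundary point. By induction, $\tilde s$ corresponds over
every simplex $\sigma$ to a locally constant function $\chi_\sigma^{-1}(O)\to N(c_k)$.
Hence $\tilde s$ is continuous and has open image. Since $N$ is injective, distinct
elements $s$ give sections with disjoint images. This proves the first claim.

For the second, let $(t,s)\in\Et_\sigma$, and let $j$ be the least index such that $s$ is
in the image of $N(c_j)$. Then $t_j+\dots+t_k>0$. Move $t$ linearly to
\[
(0,\dots,0,t_j,\dots,t_k)/(t_j+\dots+t_k),
\]
keeping $s$ fixed. These homotopies are compatible with the simplicial operators. They
combine to a homotopy from the identity of $\Et(N)$ to a map that factors through the
classifying space of the category of elements.
\end{proof}

Comparing stalks now shows that $\Et$ commutes with pullback along functors and with
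external products.

\subsection{Homotopy colimits of \'etale spaces}
We use Lurie's form of the Seifert--van Kampen theorem \cite[Theorem~A.3.1]{Lu}. Let
$\chi$ be a functor from a small category $\mathcal D$ to the open subsets of a space $Y$.
For $y\in Y$, let $\mathcal D_y$ be the full subcategory of objects $d$ with
$y\in\chi(d)$. If every $B\mathcal D_y$ is contractible, then
$\hocolim_{\mathcal D}\chi\to Y$ is a weak equivalence.

\begin{lemma}\label{lem:descent}
Let $i\mapsto Z_i$ be a small diagram of \'etale spaces over $Y$. Suppose that for each
$y\in Y$ the diagram of stalks $(Z_i)_y$ has contractible homotopy colimit. Then
$\hocolim_iZ_i\to Y$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $\mathcal S_i$ be the poset of open subsets of $Z_i$ that map injectively to $Y$.
Taking images makes $i\mapsto\mathcal S_i$ a functor. Let $\mathcal D$ be its Grothendieck
construction, and let $\chi(i,O)\cong O$ be the image of $O$ in $Y$. For $z\in Z_i$, the
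poset of those $O\in\mathcal S_i$ that contain $z$ is non-empty and closed under
intersections, hence contractible. So $\hocolim_{O\in\mathcal S_i}O\to Z_i$ is a weak
equivalence by Lurie's theorem. Computing the homotopy colimit over $\mathcal D$ in two
stages \cite{Tho}, we get $\hocolim_{\mathcal D}\chi\simeq\hocolim_iZ_i$ over $Y$.

The category $\mathcal D_y$ is the Grothendieck construction of
$i\mapsto\{O\in\mathcal S_i:y\in\chi(i,O)\}$. This poset is the disjoint union, over
$z\in(Z_i)_y$, of the contractible posets just considered. Hence
$B\mathcal D_y\simeq\hocolim_i(Z_i)_y$ is contractible, and a second application of Lurie's
theorem completes the proof.
\end{proof}

\end{document}
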